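\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}

\title{The Signature is the Only Rational Bordism Obstruction to Almost Nonnegative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which oriented bordism classes contain a connected manifold with a lower bound on the sectional curvature. In each dimension, a fixed multiple of every class in
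\[
\ker\bigl(\sigma:\Omega_{4k}^{\SO}\longrightarrow\Z\bigr)
\]
is shown to contain a connected almost nonnegatively curved manifold. If $4k\ge 10^4$, this manifold can be taken simply connected and Ricci-positive as well. Integrally, a set of bordism classes has connected representatives with $\sec\ge -1$ and uniformly bounded diameter if and only if the signature $\sigma$ is bounded on it. This answers a question of Reiser for lower sectional curvature bounds at bounded diameter.

The almost nonnegatively curved manifolds are towers of projective bundles over a torus or a product of $2$-spheres. Their bordism classes are coefficients in an iterated square-zero thickening of the universal genus, and they depend affinely on the Segre classes of one vector bundle. A degeneration argument shows that this affine map has full rank.
\end{abstract}

\section{Introduction}

Reiser proved that every class in $\Omega_*^{\SO}/\mathrm{Tors}$ contains a connected manifold of positive Ricci curvature \cite[Corollary~D]{Reiser}. In the introduction to that paper he poses the following question:
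\begin{quote}\small
One can also ask whether it is possible to extend Corollary~D to stricter curvature conditions such as a lower bound on the sectional curvature.
\end{quote}
A lower bound on the sectional curvature has content only when the scale is fixed, and there are two standard ways of fixing it. One may require $\sec\ge-1$ and $\diam\le D$ for a given $D$. Or one may require $M$ to be \emph{almost nonnegatively curved}, which means that for each $\eta>0$ it has a metric with $\sec\ge-\eta$ and $\diam\le1$. In both cases Gromov's Betti number theorem \cite{Gromov} bounds the signature of a connected manifold. The question is therefore whether there is any other restriction.

\smallskip
Earlier results concern linear restrictions. Dessai and Tuschmann \cite{DT} found infinitely many bordism types of nonnegatively curved manifolds in each dimension $4k\ge8$. Kotschick \cite{Kotschick} showed that multiples of the signature are the only linear combinations of Pontryagin numbers that are bounded on connected nonnegatively curved manifolds. Herrmann and Weisskopf \cite{HW} obtained results of this type for Spin manifolds. These theorems use a stronger curvature condition than ours, but they do not provide a representative of a given class, and they leave room for nonlinear restrictions.

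The obstacle is that one cannot add. Repeated connected sums violate Gromov's bound. Moreover, the kernel of the signature in dimension $4k$ has rank one less than the number of partitions of $k$. This grows faster than any polynomial, whereas a tower of projectivized sums of line bundles over a point has only polynomially many parameters.

\smallskip
Our results are in the spirit of the work of G.~H\"ohn and P.~H\"ohn \cite{HH}, who proved that Ricci-positive manifolds span the kernel $J$ of the $\widehat A$-genus in rational Spin bordism. They thicken the genus by a square-zero parameter and show that the resulting matrix of coefficients has full rank. Since sums and products are allowed in their problem, it suffices there to detect $J/J^2$. We have to reach all of the kernel with one family of connected manifolds. Square-zero parameters also appear in our computation, as cohomology classes.

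\bigskip
Manifolds are smooth, closed and oriented. We write $\sigma$ for the signature. Its kernel in $\Omega_n^{\SO}$ is finite unless $n=4k$ with $k\ge2$.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is an integer $\mu\ge1$ such that the following conditions on a class $\alpha\in\Omega^{\SO}_{4k}$ are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\sigma(\alpha)=0$.
\item The class $\mu\alpha$ contains a connected almost nonnegatively curved manifold with infinite fundamental group.
\item For infinitely many integers $m$, the class $m\alpha$ contains a connected almost nonnegatively curved manifold.
\end{enumerate}
\end{theorem}

In large dimensions the condition of Reiser's theorem can be imposed at the same time.

\begin{theorem}\label{thm:ricci}
For every $k\ge2500$ there is an integer $\mu\ge1$ with the following property. If $\alpha\in\Omega^{\SO}_{4k}$ and $\sigma(\alpha)=0$, then $\mu\alpha$ contains a simply connected manifold which has, for each $\eta>0$, a metric with
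\[
\Ric>0,\qquad \sec\ge-\eta,\qquad \diam\le1 .
\]
\end{theorem}

For the first of the two curvature conditions no multiples are needed, and torsion classes are included.

\begin{theorem}\label{thm:integral}
Let $n\ge1$ and $S\subset\Omega_n^{\SO}$. The signature is bounded on $S$ if and only if there is a number $D$ such that every class in $S$ contains a connected Riemannian manifold with $\sec\ge-1$ and $\diam\le D$.
\end{theorem}

We do not decide whether $\mu=1$ is possible, or whether Theorem~\ref{thm:ricci} holds for small $k$. We also make no claim about metrics with $\sec\ge0$.

The proof of the first two theorems has three steps. To a manifold $B$ of dimension $2k-2$ and a triangular array of classes in $H^2(B)$ we attach a tower of dimension $4k$, whose bordism class depends only on the intersection numbers of these classes. We then take $B$ to be a projective bundle, so that exponentially many intersection numbers can be prescribed. Finally, we choose the array so that these numbers control the entire kernel of the signature. Theorem~\ref{thm:integral} is easier and is proved in the last section.

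\section{Geometric background}

We collect four known facts, in the form in which they will be used.

\subsection{Bounds for the signature}

\begin{proposition}\label{prop:gromov}
There is a constant $C(n)$ such that $|\sigma(M)|\le C(n)^{1+D}$ for every connected $n$-manifold with $\sec\ge-1$ and $\diam\le D$. A connected almost nonnegatively curved manifold with infinite fundamental group has signature zero.
\end{proposition}

\begin{proof}
Gromov \cite{Gromov} proved the stated bound for the sum of the Betti numbers. If $M$ is almost nonnegatively curved, then $\pi_1(M)$ is virtually nilpotent by Fukaya and Yamaguchi \cite{FY}. If this group is infinite, $M$ has connected finite covers of arbitrarily large degree. They are almost nonnegatively curved, so their signatures are bounded. As the signature is multiplicative in covers, $\sigma(M)=0$.
\end{proof}

\subsection{Bundles with small fibres}

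Let $E\to B$ be a principal circle bundle or the projectivization of a Hermitian vector bundle. Fix a metric on $B$ and a connection. Let $g_\delta$ be the associated submersion metric whose fibres are totally geodesic and carry $\delta^2$ times the standard metric.

\begin{proposition}[cf.~{\cite[Theorem~0.18]{FY}}]\label{prop:bundle}
If $B$ has $\sec\ge-\Lambda$ with $\Lambda\ge0$, then as $\delta\to0$
\[
\sec(g_\delta)\ge-\Lambda-O(\delta),\qquad \diam(g_\delta)\le\diam(B)+O(\delta).
\]
If $E$ is a projective bundle and $B$ has $\Ric>0$, then $\Ric(g_\delta)>0$ for small $\delta$.
\end{proposition}

\begin{proof}
The diameter bound is clear, and the last statement is \cite[9.70]{Besse}. For the sectional curvature we use O'Neill's formulas \cite[9.28]{Besse} in $g_\delta$-orthonormal frames. The purely vertical components of the curvature tensor are $\delta^{-2}$ times those of the standard fibre. The purely horizontal ones are those of $B$, up to $O(\delta^2)$. Components with three vertical entries vanish, and those with one vertical entry are $O(\delta)$. Up to $O(\delta^2)$, components with two vertical entries $U$, $V$ are combinations of terms $\langle\nabla_U(A_XY),V\rangle$, where $A$ is O'Neill's tensor. These terms are bounded. They are skew in $U$, $V$, because $A_XY$ is a Killing field on each fibre.

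The fibre is one-dimensional or positively curved. Hence an orthonormal pair with vertical parts $U$, $V$ spans a plane of curvature at least
\[
c_0\delta^{-2}|U\wedge V|^2-c_1|U\wedge V|-\Lambda-c_1\delta
\]
with constants $c_0,c_1>0$. The first two terms together are at least $-O(\delta^2)$.
\end{proof}

By induction, every iterated complex projective bundle over a torus is almost nonnegatively curved. Over a product of $2$-spheres the same holds with metrics of positive Ricci curvature.

\subsection{Bundles with prescribed Chern classes}

The next lemma is standard; compare \cite{BK} for real vector bundles.

\begin{lemma}\label{lem:chern}
Let $G$ be $\mathrm{SU}(2)$ or $\mathrm U(r)$, and let $n\ge0$. There is an integer $c\ge1$ such that, on any CW complex $X$ of dimension at most $n$, the Chern classes of a $G$-bundle \textup{(}$c_2$, respectively $c_1,\ldots,c_r$\textup{)} can be prescribed arbitrarily in $c\,H^*(X;\Z)$.
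\end{lemma}

\begin{proof}
The Chern classes give a rational equivalence $BG\to K$, where $K$ is a simply connected product of Eilenberg--MacLane spaces. Its Moore--Postnikov tower consists of principal fibrations with fibres $K(A,q)$, $A$ finite. Suppose that multiplication by $c$ on $K$ lifts to some stage. The next obstruction lies in the finite group $H^{q+1}(K;A)$. Multiplication by a suitable $c'$ on $K$ annihilates this group, since the telescope of all multiplications is the rationalization of $K$, whose reduced homology with finite coefficients vanishes. Thus multiplication by $cc'$ lifts one stage further. Only finitely many stages matter for $X$.
\end{proof}

\subsection{Circle actions}

Let $Z_1$, $Z_2$ be connected $n$-manifolds with effective circle actions, $n\ge3$. Remove a tube $S^1\times D^{n-1}$ around a free orbit from each, and identify the boundaries equivariantly, reversing orientation. We call the result an \emph{orbit sum}. It is connected and has an effective circle action. Attaching $S^1\times D^{n-1}\times[0,1]$ to a cylinder shows that it is bordant to $Z_1\sqcup Z_2$.

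\begin{proposition}\label{prop:circle}
For $n\ge3$, every class in $\Omega_n^{\SO}$ contains a connected manifold with an effective circle action.
\end{proposition}

\begin{proof}
We use the generators of Milnor and Wall \cite{Wall}; see also \cite{GL}. The group $\Omega_n^{\SO}$ is generated by products of complex projective spaces, Milnor hypersurfaces, and certain bundles over tori. The fibres of the latter are products of Dold manifolds $(S^a\times\CP^b)/(\Z/2)$ with $b\ge2$, and their monodromy acts only on the sphere coordinates. The first two kinds of manifolds have nontrivial linear circle actions. A circle in $\SO(b+1)$ acts nontrivially on the third kind. Divide by the kernels of the actions and form orbit sums. For the zero class use a sphere.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:ricci}}

\subsection{The kernel of the signature}

Let $R=\Omega_*^{\SO}\otimes\Q$ and $J=\ker(\sigma:R\to\Q[u])$, with $\deg u=4$. The identity of $R$ is a genus \cite{Hirzebruch}. Write its characteristic series as
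\[
Q(p)=1+a_1p+a_2p^2+\cdots,\qquad p=x^2 .
\]
Then $R=\Q[a_1,a_2,\ldots]$ with $\deg a_j=4j$, and $[M]=\int_MQ(TM)$, where $Q(TM)$ is the associated multiplicative class. Define $y_j\in R_{4j}$ by
\[
\kappa(p)=\frac{Q(p)\,\bigl(Q(4p)-Q(p)\bigr)}{p}=\sum_{j\ge1}y_j\,p^{j-1}.
\]

\begin{proposition}\label{prop:kernel}
The ideal $J$ is generated by $y_2,y_3,\ldots$. If $W\to Y$ is an $\mathrm{SU}(2)$-bundle and $p=-c_2(W)$, then
\[
[\PP(W\oplus\C)]=\int_YQ(TY)\,\kappa(p).
\]
\end{proposition}

\begin{proof}
Modulo decomposables, $y_j=(4^j-1)a_j$. So the $y_j$ are polynomial generators of $R$. For the signature, with $u=1$, one has $Q(x^2)=x\coth x$ and
\[
\kappa(x^2)=2\coth x\coth 2x-\coth^2x=1 .
\]
Hence $\sigma(y_1)=u$ and $\sigma(y_j)=0$ for $j\ge2$, which proves the first claim.

Let $\pm x$ be the Chern roots of $W$. We integrate the $Q$-class of the vertical tangent bundle over the fibre $\CP^2$ by localization. The three fixed points have weights $(x,-x)$, $(x,2x)$ and $(-x,-2x)$. Their contributions are $-Q(p)^2/p$ and twice $Q(p)Q(4p)/(2p)$, and the sum is $\kappa(p)$.
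\end{proof}

\subsection{The thickened genus}

Fix $k\ge2$ and put
\[
d=k-1,\qquad N=\lfloor k/2\rfloor,\qquad r=k-N .
\]
Let $c$ be an even integer for which Lemma~\ref{lem:chern} holds in dimension $4k$ for both $\mathrm{SU}(2)$ and $\mathrm U(r)$.

Let $B$ be a connected manifold of dimension $2d$, with classes
\[
\beta_{mi}\in c\,H^2(B;\Z),\qquad 1\le i<m\le k .
\]
We build a tower $B=B_0\leftarrow B_1\leftarrow\cdots\leftarrow B_d\leftarrow M$, omitting pullbacks from the notation. Suppose that $B_{m-1}$ and classes $\rho_1,\ldots,\rho_{m-1}\in H^2(B_{m-1};\Z)$ have been constructed. Choose an $\mathrm{SU}(2)$-bundle $W_m\to B_{m-1}$ with
\[
-c_2(W_m)=p_m:=\sum_{i<m}\beta_{mi}\,\rho_i .
\]
For $m\le d$ let $B_m=\PP(W_m)$, and let $\rho_m$ be its hyperplane class. Finally let $M=\PP(W_k\oplus\C)$. This manifold has dimension $4k$.

Let $\Phi$ be the set of maps $\phi:\{1,\ldots,d\}\to\{2,\ldots,k\}$ with $\phi(i)>i$ for all $i$, and put $n_m=|\phi^{-1}(m)|$. Note that $n_k\ge1$. The \emph{type} of $\phi$ is the pair $\tau=(j,\nu)$, where $j=n_k+1$ and $\nu$ is the partition of $k-j$ formed by the nonzero $n_m$ with $m<k$. Let $\mathcal T$ be the set of all pairs $(j,\nu)$ with $2\le j\le k$ and $\nu$ a partition of $k-j$, and put
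\[
z_\tau=(j-1)!\,y_j\prod_l \nu_l!\,4^{\nu_l}a_{\nu_l}.
\]
By Proposition~\ref{prop:kernel}, the $z_\tau$ with $\tau\in\mathcal T$ span $J_{4k}$.

\begin{proposition}\label{prop:tower}
All Stiefel--Whitney numbers of $M$ vanish, and in $R$ we have
\[
[M]=\sum_{\tau\in\mathcal T}z_\tau\sum_{\phi\text{ of type }\tau}\ \int_B\ \prod_{i=1}^d\beta_{\phi(i),i}.
\]
\end{proposition}

\begin{proof}
We have $\rho_m^2=p_m$, and the vertical tangent bundle of $B_m\to B_{m-1}$ has first Chern class $2\rho_m$. Proposition~\ref{prop:kernel} therefore gives
\[
[M]=\int_{B_d}Q(TB)\,\kappa(p_k)\prod_{m=1}^dQ(4p_m).
\]
A term of top degree is the product of a component of $Q(TB)$ of degree $4e$ and of $d-e$ classes $p_m$. After expanding the $p_m$, each summand contains a factor of degree $4e+2(d-e)$ pulled back from $B$. So only $e=0$ contributes. In that case the factor has top degree on $B$, and the remaining monomial in the $\rho_i$ is integrated over one fibre of $B_d\to B$. On this fibre $\rho_i^2=0$ and $\int\rho_1\cdots\rho_d=1$.

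Thus $[M]$ is the integral over $B$ of the coefficient of $\rho_1\cdots\rho_d$ in $\kappa(p_k)\prod_mQ(4p_m)$, computed with square-zero variables $\rho_i$. Let $\phi(i)$ record the factor from which $\rho_i$ is taken. Each $\phi$ occurs with multiplicity $\prod_mn_m!$, and the formula follows.

Let $H$ be the hyperplane class of $M\to B_d$. Since $c$ is even, the total Stiefel--Whitney class of $M$ is that of $B$ times $(1+H)^3$, and $H^3\equiv0\pmod 2$. So all products of Stiefel--Whitney classes vanish above degree $2d+4$, which is less than $4k$.
\end{proof}

\subsection{Evaluation over a projective bundle}

Let $X$ be $T^{2N}$ or $(S^2)^N$, and suppose that classes $\omega_{mi}\in H^2(X;\Z)$ are given for $1\le i<m\le k$.

For $\tau=(j,\nu)\in\mathcal T$, cut $\{1,\ldots,d\}$ into consecutive intervals, called \emph{blocks}, as follows. From left to right, first take blocks whose sizes are the parts of $\nu$ in weakly increasing order. Then take a \emph{last block} of size $j-1$. Let $\phi_\tau$ send each block $[v,w]$ to $w+1$. This map has type $\tau$. Put
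\[
\Pi_\tau=\prod_{i=1}^d\bigl(1+\omega_{\phi_\tau(i),i}\bigr)\in H^{\mathrm{ev}}(X;\Q).
\]

\begin{proposition}\label{prop:reduction}
Suppose that the classes $\Pi_\tau$, $\tau\in\mathcal T$, are linearly independent modulo $H^{2N}(X;\Q)$. Then there is $\mu\ge1$ such that, for every $\alpha\in\Omega_{4k}^{\SO}$ with $\sigma(\alpha)=0$, the class $\mu\alpha$ contains an iterated complex projective bundle over $X$.
\end{proposition}

\begin{proof}
Define positive integers
\[
\wt(m,i)=k^2(k-m+i)-\begin{cases}i,&m=i+1,\\0,&m>i+1,\end{cases}
\]
and put $\wt(\phi)=\sum_i\wt(\phi(i),i)$. We claim that $\phi_\tau$ is the unique map of largest weight among the maps of type $\tau$.

The subtracted terms add up to less than $k^2$. So a map of largest weight minimizes $\sum_i(\phi(i)-i)$. This sum is at least $\sum_m\binom{n_m+1}{2}$, which depends only on $\tau$. Equality holds exactly when every nonempty fibre $\phi^{-1}(m)$ is an interval ending at $m-1$. For such a map the subtracted terms add up to the sum of the right endpoints of the intervals. That sum is smallest exactly when the parts of $\nu$ occur in weakly increasing order. This proves the claim.

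For a positive integer $\lambda$ put
\[
f_\tau=\sum_{\phi\text{ of type }\tau}\lambda^{\wt(\phi)}\prod_{i=1}^d\bigl(1+\omega_{\phi(i),i}\bigr).
\]
By the claim, $\lambda^{-\wt(\phi_\tau)}f_\tau\to\Pi_\tau$ as $\lambda\to\infty$. Fix $\lambda$ so large that the $f_\tau$ are linearly independent modulo $H^{2N}(X;\Q)$. Define
\[
\gamma:H^{\mathrm{ev}}(X;\Q)\longrightarrow J_{4k},\qquad
\gamma(s)=c^d\sum_{\tau}z_\tau\int_Xs\,f_\tau .
\]
Let $H^+=\bigoplus_{n=1}^NH^{2n}(X;\Z)$. By Poincar\'e duality, the numbers $\int_Xs\,f_\tau$ can be prescribed arbitrarily with $s\in H^+\otimes\Q$. Hence $\Gamma=\gamma(c\,H^+)$ is a lattice of full rank in $J_{4k}$. Choose an integer $\ell\ge1$ with $\ell\gamma(1)\in\Gamma$.

Now let $s=s_1+\cdots+s_N\in c\,H^+$ be arbitrary. Since $r\ge N$, Lemma~\ref{lem:chern} provides a complex vector bundle $V\to X$ of rank $r$ whose total Segre class, the inverse of its total Chern class, is
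\[
1+\sum_{n=1}^N\ell^{\,n-1}s_n .
\]
Let $B=\PP(V)$ be the bundle of lines in $V$, with hyperplane class $h$. Its dimension is $2(N+r-1)=2d$. For $\xi\in H^{2q}(X)$, the number $\int_Bh^{d-q}\xi$ is the integral over $X$ of $\xi$ times the Segre class of degree $2(N-q)$. Form the tower $M$ with
\[
\beta_{mi}=c\,\lambda^{\wt(m,i)}\,(h+\ell\,\omega_{mi}).
\]
Proposition~\ref{prop:tower} gives
\[
[M]=\ell^N\gamma(1)+\sum_{n=1}^N\ell^{N-n}\gamma(\ell^{\,n-1}s_n)
=\ell^{N-1}\bigl(\ell\gamma(1)+\gamma(s)\bigr).
\]
As $s$ varies, this runs through all of $\ell^{N-1}\Gamma$.

Choose an even $\mu$ such that the image of $\mu\alpha$ in $R$ lies in $\ell^{N-1}\Gamma$ whenever $\sigma(\alpha)=0$. Then $\mu\alpha$ has the same Pontryagin numbers as one of our towers. The Stiefel--Whitney numbers of both vanish, so they are bordant by Wall's theorem \cite{Wall}.
\end{proof}

\subsection{The rank argument and completion of the proof}

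It remains to choose the classes $\omega_{mi}$.

\begin{proposition}\label{prop:torus}
If $k\ne3$, the hypothesis of Proposition~\ref{prop:reduction} can be satisfied on $X=T^{2N}$.
\end{proposition}

\begin{proof}
Let $\theta_1,\ldots,\theta_{2N}$ be a basis of $H^1(X;\Z)$, and note that $2N\ge d$. Put
\[
\omega_{i+1,i}=0,\qquad
\omega_{mi}=(\theta_i-\theta_{i+1})\,\theta_{m-1}\quad\text{for } i<m-1 .
\]
The classes belonging to a block $[v,w]$ are all multiples of $\theta_w$, and their sum is $\theta_v\theta_w$. Therefore
\[
\Pi_\tau=\prod_{\text{blocks }[v,w]}(1+\theta_v\theta_w),
\]
where a block of size one contributes the factor $1$. Let $S_\tau$ be the set of endpoints of the blocks of size at least two. The term of highest degree in $\Pi_\tau$ is $\prod_{i\in S_\tau}\theta_i$. The set $S_\tau$ determines the blocks, and hence $\tau$. So the $\Pi_\tau$ with $|S_\tau|<2N$ are linearly independent modulo $H^{2N}$.

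The equality $|S_\tau|=2N$ occurs only if $d=2N$ and all blocks have size two. Call this type $\tau_0$. Here $d\ge4$, because $k\ne3$. The monomial $\theta_1\cdots\theta_{d-2}$ occurs in $\Pi_{\tau_0}$. If it occurred in another $\Pi_\tau$, then $S_\tau=\{1,\ldots,d-2\}$, and the block sizes would be $2,\ldots,2,1,1$. This contradicts the increasing order of the blocks before the last one. Hence $\Pi_{\tau_0}$ has coefficient zero in any relation modulo $H^{2N}$, and the relation is trivial.
\end{proof}

A product of spheres has fewer cohomology classes than a torus, so the types must be encoded more economically.

\begin{proposition}\label{prop:spheres}
If $k\ge2500$, the hypothesis of Proposition~\ref{prop:reduction} can be satisfied on $X=(S^2)^N$.
\end{proposition}

\begin{proof}
Write $H^*(X;\Z)=\Z[\eps_1,\ldots,\eps_N]/(\eps_a^2)$, and put $g=\lceil\log_2k\rceil$ and $L=\lceil\sqrt k\,\rceil$. Given $g$ of the generators, list their subsets so that consecutive subsets differ in one element; the binary Gray code is such a list. Let $G(n)$, for $0\le n<k$, be the sum of the generators in the $n$-th subset. We call $G$ a \emph{counter}. It has two properties:
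\begin{itemize}[nosep]
\item $G(n)-G(n-1)$ is a generator up to sign;
\item the classes $\exp G(n)$ are linearly independent, as are the classes $\exp(-G(n))$.
\end{itemize}
The second holds because their terms of highest degree are distinct monomials.

Take counters on pairwise disjoint sets of generators:
\[
F,\qquad G_b\quad(0\le b\le k/L),\qquad K_n\quad(2\le n\le L).
\]
They use at most $g(2\sqrt k+2)$ generators, and this is less than $N$. Indeed, for $2500\le k\le4096$ we have $g=12$ and $24\sqrt k+24<(k-1)/2$. For $k>4096$ we have $g\le13\sqrt k/64$, which gives a bound of $0.42\,k$. With $n=m-i$, put
\[
\omega_{mi}=\begin{cases}
F(n)-F(n-1),&m=k,\\
G_{\lfloor m/L\rfloor}(n)-G_{\lfloor m/L\rfloor}(n-1),&m<k,\ n>L,\\
K_n(\lfloor m/n\rfloor)-K_n(\lfloor m/n\rfloor-1),&m<k,\ 2\le n\le L,\\
0,&m<k,\ n=1 .
\end{cases}
\]
Each $\omega_{mi}$ has square zero. So $\Pi_\tau=\exp\bigl(\sum_i\omega_{\phi_\tau(i),i}\bigr)$, and this is a tensor product with one factor for each counter. We compute the factors for $\tau=(j,\nu)$. From now on ``block'' excludes the last block.

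The factor of $F$ is $\exp\bigl(F(j-1)-F(0)\bigr)$.

For each $b$ there is at most one block $[v,w]$ of size greater than $L$ with $\lfloor(w+1)/L\rfloor=b$. Let $x_b$ be its size, and put $x_b=L$ if there is none. The factor of $G_b$ is $\exp\bigl(G_b(x_b)-G_b(L)\bigr)$. The numbers $x_b$ determine the parts of $\nu$ greater than $L$.

For $2\le n\le L$ let $q_n$ be the number of parts of $\nu$ equal to $n$, and put $m_n=k-j+1-\sum_{\nu_l>n}\nu_l$. The blocks of size $n$ are sent to $m_n,\ m_n-n,\ \ldots,\ m_n-(q_n-1)n$. Their contribution to the exponent of the $K_n$-factor telescopes to
\[
K_n(\lfloor m_n/n\rfloor)-K_n(\lfloor m_n/n\rfloor-q_n).
\]
Smaller blocks contribute nothing. The contribution of the larger blocks depends only on $j$ and on the parts greater than $n$, since these data determine their positions.

Now order the data as $j$, then the $x_b$, then $q_L,\ldots,q_2$. Together they determine $\tau$. Each tensor factor depends only on its own datum and the preceding ones. When the preceding ones are fixed, different values of its own datum give linearly independent factors, by the second property of a counter. Consider a linear relation among the $\Pi_\tau$. The first tensor factor splits it into one relation for each value of $j$. The second factor splits each of these further, and so on, until every relation has a single term. Hence the $\Pi_\tau$ are linearly independent. One generator is unused, so they have no components in $H^{2N}$.
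\end{proof}

Theorem~\ref{thm:ricci} now follows from Propositions~\ref{prop:spheres}, \ref{prop:reduction} and~\ref{prop:bundle}, since an iterated complex projective bundle over $(S^2)^N$ is simply connected.

In Theorem~\ref{thm:main}, the implication (i)$\Rightarrow$(ii) follows in the same way from Proposition~\ref{prop:torus} if $k\ne3$. The towers have fundamental group $\Z^{2N}$. For $k=3$ take $B=T^2\times T^2$, with the orientation classes $\eps_1$, $\eps_2$ of the factors, and put
\[
\beta_{32}=c\,\eps_1,\qquad \beta_{31}=c\,t\,\eps_2,\qquad \beta_{21}=c\,t'\eps_2,\qquad t,t'\in\Z .
\]
Proposition~\ref{prop:tower} gives $[M]=c^2\bigl(t\,z_{(3,\emptyset)}+t'z_{(2,(1))}\bigr)$. These classes form a lattice of full rank in $J_{12}$, and the last paragraph of the proof of Proposition~\ref{prop:reduction} applies.

Applying (i)$\Rightarrow$(ii) to all multiples of $\alpha$ gives (i)$\Rightarrow$(iii). Proposition~\ref{prop:gromov} shows that each of (ii) and (iii) implies (i). This proves Theorem~\ref{thm:main}.

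\section{Proof of Theorem \ref{thm:integral}}

Proposition~\ref{prop:gromov} shows that the signature must be bounded. For the converse we may assume $n=4k\ge8$. In the other dimensions a set of bounded signature is finite, and we simply rescale metrics on connected representatives.

By Proposition~\ref{prop:kernel}, the space $J_{4k}$ is spanned by finitely many classes $y_{j_a}[Y_a]$, where $j_a\ge2$ and $Y_a$ is a point or a product of complex projective spaces. Put
\[
X_a=(S^2)^{2j_a-2}\times Y_a,
\]
and let $\eps_1,\ldots,\eps_{2j_a-2}$ be the orientation classes of the spheres. For $t\in\Z$ let $P_a(t)\to X_a$ be the principal circle bundle with Euler class $t\eps_1+\eps_2+\cdots+\eps_{2j_a-2}$. Let the circle act on $\CP^2$ with weights $(1,-1,0)$, and put
\[
E_a(t)=\bigl(P_a(t)\times\CP^2\bigr)/S^1 .
\]
Since the $\eps_i$ have square zero, Proposition~\ref{prop:kernel} gives
\[
[E_a(t)]=t\,(2j_a-2)!\;y_{j_a}[Y_a]\quad\text{in }R .
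\]
The sums $\sum_a[E_a(t_a)]$ therefore form a lattice of full rank in $J_{4k}$. The signature is bounded on $S$, and the torsion of $\Omega_n^{\SO}$ is finite. Hence every $\alpha\in S$ can be written in $\Omega_n^{\SO}$ as
\[
\alpha=\alpha_0+\sum_a[E_a(t_a)],
\]
with $\alpha_0$ in a fixed finite set. It suffices to treat one $\alpha_0$.

By Proposition~\ref{prop:circle}, represent $\alpha_0$ by a connected manifold $Z_0$ with an effective circle action. Let $Z$ be an orbit sum of $Z_0$ with all the $X_a\times\CP^2$, where the circle acts on the factor $\CP^2$. Choose the tubes inside $D_a\times\CP^2$ for discs $D_a\subset X_a$. Fix an invariant metric on $Z$ with $\sec\ge-\Lambda$, $\Lambda\ge0$. These choices do not depend on the $t_a$.

Trivialize $P_a(t_a)$ over $D_a$. Using these trivializations, glue the circle bundles $S^1\times Z_0$ and $P_a(t_a)\times\CP^2$, with the tubes removed, to a principal circle bundle $P\to Z$. The diagonal circle actions on the pieces fit together. They give a free action on $P$ which commutes with the principal action and covers the action on $Z$. The quotient $M$ of $P$ by this action is an orbit sum of $Z_0$ with the $E_a(t_a)$. In particular, $M$ is connected and represents $\alpha$.

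Choose a connection on $P$ that is invariant under the diagonal action. By Proposition~\ref{prop:bundle}, for small $\delta$ the metric $g_\delta$ on $P$ satisfies
\[
\sec\ge-\Lambda-1,\qquad \diam\le\diam(Z)+1 .
\]
The diagonal action is isometric, so by O'Neill's formula the quotient metric on $M$ satisfies the same bounds. They are independent of the $t_a$. Rescaling by a fixed factor completes the proof of Theorem~\ref{thm:integral}.

\end{document}
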